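\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\conv}{conv}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fRU}{f^{\mathrm{RU}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{axiominner}{Axiom}
\newenvironment{axiom}[1]{\renewcommand{\theaxiominner}{#1}\axiominner}{\endaxiominner}

\title{Relative Utilitarian Bargaining:\\ A Characterization by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{peitler} characterizes the relative utilitarian bargaining solution by two axioms on randomization and four standard axioms. His proof for $n$ agents classifies the extreme points of a truncated cube and applies the Krein--Milman theorem. We give a simpler proof that needs neither step. It rests on the observation that averaging the permutations of a vector divides its sum equally among the agents. The same proof shows that the Pareto and symmetry axioms can both be weakened.
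\end{abstract}

\section{Introduction}

An arbitrator who maximizes expected utility neither gains nor loses from a lottery over her best options. \citet{peitler} turns this observation into two axioms for set-valued bargaining solutions. His main theorem says that, in the presence of four familiar requirements, they single out the \textit{relative utilitarian} (RU) solution. This solution measures each agent's gain as a fraction of the largest gain available to that agent and maximizes the total.

In this paper, we give a simpler proof of that theorem, on the same domain and for any number $n$ of agents. Once utilities are normalized, the task is to determine what is chosen from the truncated cube $R$, which consists of the vectors in $[0,1]^n$ with sum at most $x$. One has to show that the choice is the entire face $Q$ on which the sum equals $x$.

\citet[Appendix A]{peitler} builds $R$ and $Q$ from their vertices. He lists the zero-one vectors with at most $\lfloor x\rfloor$ ones and the permutations of $(1,\dots,1,x-\lfloor x\rfloor,0,\dots,0)$. Two perturbation arguments show that there are no other extreme points, and the Krein--Milman theorem recovers $R$ and $Q$ as convex hulls. The axioms then determine the choice from the list and carry it over to $R$.

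We start from the center of $Q$ instead. Averaging the permutations of any chosen vector shows that the center is chosen. But the center is also the average of the permutations of an arbitrary point of $Q$. Since randomization brings no benefit, that point has to be chosen too. To make this precise, we do not need to know the vertices of $R$ or $Q$, or even that these sets are generated by their vertices. The proof requires no lemma and no cited result. As a by-product, it goes through with weak Pareto optimality and with symmetry under cyclic shifts alone.

\subsection{Literature}

Theorem~\ref{thm:main} is Theorem 1 of \citet{peitler}, whose proof is the only earlier one we know of. We keep his set $R$ and his reduction of a general problem to $R$. That reduction follows \citet{nash}, who encloses a normalized problem in a symmetric one and then removes the added alternatives. Our contribution is the argument that determines the choice from $R$. We do not revisit Peitler's results on implementation or on other solutions.

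Averaging over permutations is a classical way to exploit symmetry together with convexity, familiar from the theory of majorization \citep{moa}. Symmetric test problems are also common in bargaining over non-convex sets. For instance, \citet{nakamura} evaluates a vector by comparing it with an equal division in the symmetric comprehensive set generated by the two. Both that paper and \citet{xy} use variants of the independence axiom below.

The RU solution has been characterized by different axioms, on convex domains, by \citet{pivato} and \citet{baris}. For relative utilitarianism as a rule for aggregating preferences, see \citet{dm} and \citet{ps}.

\section{Axiomatization}\label{sec:axioms}

We work in the setting of \citet{peitler}. There are $n\geq 2$ agents, collected in $N:=\{1,\dots,n\}$, and disagreement yields $\zero:=(0,\dots,0)$. A \textit{bargaining set} is a compact set $S\subseteq\mathbb{R}^n_+$ with $\zero\in S$ such that $m_i(S):=\max_{u\in S}u_i>0$ for all $i\in N$. The vector $m(S):=(m_i(S))_{i\in N}$ is its \textit{utopian point}. We write $\mathcal{S}$ for the family of all bargaining sets and $\conv S$ for the convex hull of $S$. A \textit{solution} $f$ chooses a non-empty set $f(S)\subseteq S$ from each $S\in\mathcal{S}$. The RU solution is
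$$\fRU(S):=\argmax_{u\in S}\sum_{i\in N}\frac{u_i}{m_i(S)}.$$

In the following axioms, $S$ and $S'$ range over $\mathcal{S}$. The first two concern randomization. A chosen vector remains chosen when lotteries become available, and lotteries over chosen vectors are then chosen as well.

\begin{axiom}{NBR}[No Benefit of Randomization]\label{NBR}
$f(S)\subseteq f(\conv S)$.
\end{axiom}

\begin{axiom}{CONV}[Convexity]\label{CONV}
If $S$ is convex, then $f(S)$ is convex.
\end{axiom}

The other four are versions of Nash's axioms. Inequalities between vectors are read coordinate by coordinate. For $k\in(0,\infty)^n$ and $A\subseteq\mathbb{R}^n$, let $kA:=\{(k_1u_1,\dots,k_nu_n):u\in A\}$. A set is \textit{symmetric} if it is closed under permutations of coordinates.

\begin{axiom}{PO}[Pareto Optimality]\label{PO}
If $u\in f(S)$, $v\in S$ and $v\geq u$, then $v=u$.
\end{axiom}

\begin{axiom}{INV}[Invariance]\label{INV}
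$f(kS)=kf(S)$ for all $k\in(0,\infty)^n$.
\end{axiom}

\begin{axiom}{WSYM}[Weak Symmetry]\label{WSYM}
The choice $f(S)$ from a symmetric set $S$ is symmetric.
\end{axiom}

\begin{axiom}{WIIA}[Weak Independence of Irrelevant Alternatives]\label{WIIA}
If $S'\subseteq S$ has the same utopian point as $S$ and meets $f(S)$, then $f(S')=f(S)\cap S'$.
\end{axiom}

\begin{theorem}[\citealp{peitler}]\label{thm:main}
The RU solution is the one and only solution that satisfies \ref{NBR}, \ref{CONV}, \ref{PO}, \ref{INV}, \ref{WSYM} and \ref{WIIA}.
\end{theorem}

Let $\one:=(1,\dots,1)$, $e:=(1,0,\dots,0)$ and $\sigma(u):=\sum_{i\in N}u_i$. Across the $n!$ permutations of a vector $u$, each entry occupies each position equally often. Their average is therefore
\begin{equation}\label{eq:average}
\bar u=\frac{\sigma(u)}{n}\,\one.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ satisfy the axioms. Since both $f$ and $\fRU$ satisfy \ref{INV}, it is enough to show that they agree on every $S\in\mathcal{S}$ with $m(S)=\one$. Fix such an $S$, let $x:=\max_{u\in S}\sigma(u)\in[1,n]$, and define
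$$R:=\{u\in[0,1]^n:\sigma(u)\leq x\},\qquad Q:=\{u\in R:\sigma(u)=x\},\qquad c:=\frac{x}{n}\,\one\in Q.$$
The set $R$ is a symmetric and convex bargaining set with $m(R)=\one$. By \ref{WSYM} and \ref{CONV}, $f(R)$ is symmetric and convex.

First, take any $u\in f(R)$. Symmetry and convexity give $\bar u\in f(R)$, and (\ref{eq:average}) gives $\bar u\leq c$. By \ref{PO}, $\bar u=c$, and so $\sigma(u)=x$. As $f(R)$ is non-empty, this shows
\begin{equation}\label{eq:center}
c\in f(R)\subseteq Q.
\end{equation}

Second, take any $v\in Q$ and let $T$ consist of all permutations of $\zero$, $e$ and $v$. Both $T$ and $\conv T$ are bargaining sets with utopian point $\one$. The set $\conv T$ lies in $R$ and contains $\bar v=c\in f(R)$. Hence, by \ref{NBR} and then \ref{WIIA},
\begin{equation}\label{eq:test}
f(T)\subseteq f(\conv T)\subseteq f(R).
\end{equation}
So $f(R)$ meets $T$ and, being symmetric, contains $\zero$, $e$ or $v$. By (\ref{eq:center}), it does not contain $\zero$. If it contains $e$, then $x=1$ by (\ref{eq:center}), so $v$ is a convex combination of the permutations of $e$, with weights $v_1,\dots,v_n$, and again $v\in f(R)$. We conclude that $f(R)=Q$.

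Third, $S\subseteq R$, and $S$ meets $Q$ by the definition of $x$. By \ref{WIIA},
$$f(S)=Q\cap S=\fRU(S).$$

Conversely, $\fRU(S)$ is the set of maximizers of a linear function with positive coefficients on a compact set. This gives non-emptiness, \ref{CONV} and \ref{PO}. Rescaling preserves the ratios $u_i/m_i(S)$, which gives \ref{INV}. On a symmetric set the coefficients are equal, which gives \ref{WSYM}. Finally, the utopian point, and hence the function, is unchanged when $S$ is replaced by $\conv S$ or by a subset $S'$ as in \ref{WIIA}. Its maximal value is unchanged too, which gives \ref{NBR} and \ref{WIIA}.
\end{proof}

Note that $\zero$ and $e$ are placed in $T$ only to give it the disagreement point and the utopian point of $R$. The hull of $T$ may be much smaller than $R$. For (\ref{eq:test}), it only has to contain the single point $c$. This is why no description of the vertices of $R$ is needed.

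\section{Weaker Axioms}\label{sec:weaker}

The proof uses \ref{PO} only to compare two points on the diagonal, and it does not need all permutations to form an average. We can therefore relax two of the axioms.

\begin{axiom}{WPO}[Weak Pareto Optimality]\label{WPO}
If $u\in f(S)$, then no $v\in S$ has $v_i>u_i$ for all $i\in N$.
\end{axiom}

\begin{axiom}{CSYM}[Cyclic Symmetry]\label{CSYM}
If $S$ is symmetric and $u\in f(S)$, then $(u_2,\dots,u_n,u_1)\in f(S)$.
\end{axiom}

\begin{theorem}\label{thm:weak}
Theorem \ref{thm:main} remains true when \ref{PO} is replaced by \ref{WPO} and \ref{WSYM} is replaced by \ref{CSYM}.
\end{theorem}

\begin{proof}
The RU solution satisfies the new axioms, since they follow from the old ones. For uniqueness, repeat the proof of Theorem~\ref{thm:main} with the $n$ cyclic shifts in place of the $n!$ permutations. That proof uses three facts about permutations, and each holds for shifts. The shifts of $u$ have the average (\ref{eq:average}). The shifts of $e$ are the $n$ unit vectors. And by \ref{CSYM}, if $f(R)$ contains one shift of a vector, then it contains all of them. No symmetry axiom is applied to $T$, so $T$ need not be symmetric.

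The only use of \ref{PO} was to infer $\bar u=c$ from $\bar u\in f(R)$ and $\bar u\leq c$. Both vectors are multiples of $\one$. If they differed, then $c$ would exceed $\bar u$ in every coordinate, contrary to \ref{WPO}.
\end{proof}

This also illustrates how the two proofs of Theorem~\ref{thm:main} differ. The original one relies on the vertices of $Q$ being permutations of one another, so that choosing one of them means choosing all. Cyclic shifts do not have this property. For $n=4$ and $x=2$, both $(1,1,0,0)$ and $(1,0,1,0)$ are vertices of $Q$, and neither is a shift of the other. They do have the same average, which is what our argument uses.

\section{Conclusion}

We have reduced the characterization of the relative utilitarian solution to two applications of one identity. Averaging a chosen vector shows that the equal division of the largest total is chosen from the truncated cube. Averaging an arbitrary vector with that total shows that this vector is chosen as well. The argument is the same for two agents as for $n$, and it uses nothing about convex sets beyond their definition and that of the convex hull.

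\end{document}
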